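\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\psum}{\sideset{}{'}\sum}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title[On the minimum number of matchings]{On the minimum number of matchings in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monomer--dimer model on $d$-regular graphs. For large $d$ we prove a sharp lower bound on the entropy of the model when its activities are tuned so that all edges have the same occupancy. It follows that $K_{d+1}$ minimises the normalised partition function at every activity $\lam\le cd$ if $d$ is even, and at every $\lam\le(4-o(1))d/\log^2d$ if $d$ is odd. The constant $4$ is best possible, and the corresponding range known before was $\lam<(4d)^{-2}$. In particular, once $d$ exceeds an absolute constant, unions of $K_{d+1}$'s are the unique minimisers of the normalised number of matchings. This settles the counting case of a conjecture of Borb\'enyi and Csikv\'ari for all large degrees.
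\end{abstract}
\subjclass[2020]{05C35, 05C70, 82B20}

\maketitle

\section{The Monomer--Dimer Model}

A \emph{matching} in a finite simple graph $G$ is a set of pairwise disjoint edges. The edges of a matching are called \emph{dimers}, and the vertices it leaves uncovered are called \emph{monomers}. The \emph{monomer--dimer model} with activity $\lam>0$ chooses a matching $M$ with probability
\[
\P[M]=\frac{\lam^{|M|}}{P_G(\lam)},\qquad\text{where}\qquad P_G(\lam)=\sum_M\lam^{|M|}
\]
is the \emph{partition function}. Thus $P_G(1)$ is the number of matchings of $G$. The model describes diatomic molecules adsorbed on a surface. Heilmann and Lieb \cite{HL} proved that the zeros of $P_G$ are real and negative, which rules out a phase transition.

It is natural to ask which $d$-regular graphs make $P_G(\lam)^{1/|V(G)|}$ largest and smallest. Davies, Jenssen, Perkins and Roberts \cite{DJPR} showed that the maximum is attained by $K_{d,d}$. Among \emph{bipartite} graphs the infimum is approached by graphs of large girth, by work of Gurvits \cite{Gur} and Csikv\'ari \cite{Csi}. The minimisation problem over all $d$-regular graphs has remained open.

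The obvious candidate is $K_{d+1}$, but parity interferes. For odd $d\ge3$, Borb\'enyi and Csikv\'ari \cite{BC} showed that the polynomial
\begin{equation}\label{eq:cd}
P_{K_{d+1}-e}(\lam)\,P_{K_{d-1}}(\lam)-P_{K_d}(\lam)^2
\end{equation}
has a single positive root $c_d$, at which it changes sign from negative to positive. They also showed that a cyclic chain of copies of $K_{d+1}-e$ beats $K_{d+1}$ when $\lam>c_d$. Here $1=c_3<c_5<\cdots$. They conjectured that there is no other obstruction.

\begin{conj}[Borb\'enyi and Csikv\'ari \cite{BC}]\label{conj:BC}
Let $G$ be $d$-regular and $\lam>0$. If $d$ is even, or if $d$ is odd and $\lam\le c_d$, then
\begin{equation}\label{eq:conj}
P_G(\lam)\ge P_{K_{d+1}}(\lam)^{|V(G)|/(d+1)}.
\end{equation}
\end{conj}

The cases of even $d$ and of $\lam\le1$ are also posed by Davies, Jenssen and Perkins \cite{DJP}, who attribute the latter to Csikv\'ari and others. They proved \eqref{eq:conj} for $\lam<cd^{-4}$. Borb\'enyi and Csikv\'ari proved it for $\lam<(4d)^{-2}$, for $d=3$ and $\lam<0.3575$, and for even $d$ and $\lam$ sufficiently large in terms of $d$. The arguments for general $d$ and small $\lam$ expand $\log P_G$ as a power series, which may diverge beyond $\lam=1/(4(d-1))$. None of these results covers $\lam=1$ for any $d\ge3$.

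We will use the occupancy method, following the scheme by which Cohen, Perkins and Tetali \cite{CPT} proved that $K_{d+1}$ is extremal for the Widom--Rowlinson model. They write down constraints that the model satisfies on the closed neighbourhood of a vertex, combine them with multipliers for which $K_{d+1}$ gives equality, and integrate the resulting bound. We make one change at the outset: we fix the occupancy and bound the activity.

Give each edge $e$ its own activity $\lam_e>0$, so that $\P[M]$ is proportional to $\prod_{e\in M}\lam_e$. If $G$ is $d$-regular and $0<y<1/(d+1)$, there is exactly one choice of activities $\lam_e(y)$ for which every edge lies in $M$ with probability $y$. We call this the \emph{balanced model} with occupancy $y$, and write $h_G(y)$ for its entropy divided by $|V(G)|$. We will see in Lemma~\ref{lem:balanced} that
\begin{align}
h_G(y)&=-\frac1{|V(G)|}\int_0^y\sum_{e}\log\lam_e(t)\dd t,\label{eq:integral}\\
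\frac1{|V(G)|}\log P_G(\lam)&\ge h_G(y)+\frac{dy}2\log\lam\qquad\text{for all }\lam>0.\label{eq:legendre}
\end{align}

Our main result says that $K_{d+1}$ minimises $h_G(y)$. Let $\pi(G)$ be the number of induced three-vertex paths in $G$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\theta_1\in(0,1)$ such that the following holds for every $\gamma\in(0,1)$ and all $d\ge d_0(\gamma)$. Let $0<y<1/(d+1)$ and $\theta=y/(1-dy)$. Suppose that $\theta\le\theta_1$ if $d$ is even, and that $\theta\le(2-\gamma)/\log d$ if $d$ is odd. Then every $d$-regular graph $G$ satisfies
\[
h_G(y)\ge h_{K_{d+1}}(y)+\frac{y^3\,\pi(G)}{50\,|V(G)|}.
\]
In particular, $h_G(y)=h_{K_{d+1}}(y)$ only if $G$ is a union of $K_{d+1}$'s.
\end{theorem}

\begin{cor}\label{cor:partition}
There is an absolute constant $c>0$ such that the following holds for every $\gamma\in(0,1)$ and all $d$ sufficiently large in terms of $\gamma$. Suppose that
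\[
d\text{ is even and }0<\lam\le cd,\qquad\text{or}\qquad d\text{ is odd and }0<\lam\le(4-\gamma)\frac d{\log^2d}.
\]
Then \eqref{eq:conj} holds for every $d$-regular graph $G$, and it is strict unless $G$ is a union of $K_{d+1}$'s.
\end{cor}

To deduce this, note that by symmetry all edges of $K_{d+1}$ have the same activity $\lam_K(y)$ in the balanced model. This function is continuous, and by Lemma~\ref{lem:activity} it tends to $0$ with $y$ and is at least $d\theta^2/(1+\theta)$. Take $c=\theta_1^2/2$. Every $\lam$ in the stated range then equals $\lam_K(y)$ for some $y$ covered by Theorem~\ref{thm:main}, applied with $\gamma/5$. For this $y$, \eqref{eq:legendre} is an equality for $K_{d+1}$, and the corollary follows.

Both ranges contain $\lam=1$, so we can count matchings.

\begin{cor}\label{cor:count}
There is an absolute constant $d_0$ such that every $d$-regular graph $G$ with $d\ge d_0$ has at least $P_{K_{d+1}}(1)^{|V(G)|/(d+1)}$ matchings. Equality holds exactly for unions of $K_{d+1}$'s.
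\end{cor}

In Section~\ref{sec:large} we show that $c_d=(4+o(1))d/\log^2d$. So for odd $d$ we obtain Conjecture~\ref{conj:BC} up to $(1-o(1))c_d$. We do not prove the whole conjecture. Our argument needs $d$ to be large, and we have not computed $d_0$. It misses the last $o(c_d)$ of the range for odd $d$. For even $d$ and $\lam>cd$ it gives \eqref{eq:conj} only up to a constant factor per $d+1$ vertices.

\subsection*{Discussion and related work}

The occupancy method was introduced in \cite{DJPR}. In \cite{CPT} the essential constraint is that a random vertex and a random neighbour of it are equally likely to be occupied. In the balanced model this holds at every single vertex. The activity of an edge $uv$ is then determined by the correlation between monomers at $u$ and $v$, and our task is to show that these correlations are smallest, on average, in $K_{d+1}$. In a bipartite graph they are always positive \cite{HL}; Kudria, Luo and Majid \cite{KLM} also use this fact together with a reweighting of the edges. In general graphs they have no fixed sign.

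A second difficulty is that a regular graph can differ from a union of cliques in just one edge per clique. All our error terms must therefore be proportional to the number of edges leaving a closed neighbourhood. This is why we need constraints that are exact for $K_{d+1}$.

Several of our tools are known. Monomer--dimer models with prescribed edge marginals were studied by Rabinovich, Sinclair and Wigderson \cite{RSW} and by Kahn and Kayll \cite{KKa}. Lemma~\ref{lem:HL} is essentially due to Heilmann and Lieb, and bounds on the total influence of a monomer are central to \cite{AASV}. Kahn and Kim \cite{KKi} found the monomer probabilities of a uniform matching in a regular graph to first order. Lemma~\ref{lem:level} is a level-set argument in the style of De Giorgi, and our multipliers can be viewed as the solution of a Stein equation.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}
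Let $G=(V,E)$ be $d$-regular with $d\ge2$, let $n=|V|$, and let $A$ be the adjacency matrix.

\begin{lemma}\label{lem:balanced}
For $0<y<1/(d+1)$ the activities $\lam_e(y)$ exist, are unique and depend smoothly on $y$. Moreover, \eqref{eq:integral} and \eqref{eq:legendre} hold.
\end{lemma}
\begin{proof}
For $\tau\in\mathbb R^E$ let $\Phi(\tau)=\log\sum_M\exp(\sum_{e\in M}\tau_e)-y\sum_e\tau_e$. Its Hessian is the covariance matrix of the edge indicators, which is positive definite. By Vizing's theorem $E$ is a union of $d+1$ matchings, so
\[
\Phi(\tau)\ge\frac1{d+1}\sum_e\max(\tau_e,0)-y\sum_e\tau_e,
\]
which tends to infinity with $\|\tau\|$. Hence $\Phi$ has a unique critical point. It is the minimum, and it is smooth in $y$. Being critical means that the activities $e^{\tau_e}$ give every edge occupancy $y$, and the value of $\Phi$ there is the entropy $nh_G(y)$. Evaluating $\Phi$ at $\tau\equiv\log\lam$ gives \eqref{eq:legendre}. Differentiating the minimum gives $nh_G'(y)=-\sum_e\log\lam_e(y)$, and $h_G(y)\to0$ as $y\to0$.
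\end{proof}

Set $\lam_{uv}=0$ for non-adjacent pairs, and let $\Lam=\max_e\lam_e$. For $S\subseteq V$ and $x\in\mathbb C^V$, let $Z_S(x)$ be the partition function of $G-S$ in which a dimer $e$ has weight $\lam_e$ and a monomer $v$ has weight $x_v$. Define
\[
r_v^S=\partial_v\log Z_S,\qquad\text{where }\partial_v=\partial/\partial x_v.
\]
Thus $r_v^S=Z_{S+v}/Z_S$ for $v\notin S$, and $r_v^S=0$ for $v\in S$. We omit $S$ when it is empty and write, for instance, $Z_{uv}$ for $Z_{\{u,v\}}$. Unless we say otherwise $x$ is the all-ones vector $\one$, and then $r_v^S$ is the probability that $v$ is a monomer in $G-S$. For $v\notin S$, splitting according to the partner of $v$ gives
\begin{equation}\label{eq:rec}
\frac1{r_v^S}=\frac{Z_S}{Z_{S+v}}=x_v+\sum_u\lam_{uv}\,r_u^{S+v}.
\end{equation}

\begin{lemma}\label{lem:HL}
Suppose $\re x_u>0$ for all $u$. Then no $Z_S$ vanishes, and for distinct $v,w\notin S$,
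\begin{gather}
\sum_u\re(x_u)\,|\partial_u\log r_v^S|=\sum_u\re(x_u)\,|r_u^{S+v}-r_u^S|\le1,\label{eq:influence}\\
\Big|\frac1{r_v^{S+w}}-\frac1{r_v^S}\Big|\le\frac\Lam{\min_u\re x_u}.\label{eq:lip}
\end{gather}
\end{lemma}
\begin{proof}
We show by downward induction on $|S|$ that $Z_S\ne0$, and that $\re r_v^S>0$ and $\sum_u\re(x_u)|\partial_ur_v^S|\le\re r_v^S$ for $v\notin S$. By the hypothesis for $S+v$, the right side of \eqref{eq:rec} has positive real part, and
\[
\sum_u\re(x_u)\,|\partial_u(1/r_v^S)|\le\re x_v+\sum_a\lam_{av}\re r_a^{S+v}=\re(1/r_v^S).
\]
Multiplying by $|r_v^S|^2$ completes the induction. Dividing the result by $|r_v^S|$ gives \eqref{eq:influence}. By \eqref{eq:rec}, the difference in \eqref{eq:lip} is $\sum_u\lam_{uv}(r_u^{S+v+w}-r_u^{S+v})$, and \eqref{eq:influence} applies to this sum.
\end{proof}

From now on the activities are those of the balanced model with occupancy $y$. Put
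\[
s=dy,\qquad p=1-s,\qquad\theta=\frac yp,\qquad\eps=\min\Big\{\theta^{3/2},\frac{\theta^2}p\Big\}.
\]
Each vertex is a monomer with probability $p$. We will often use that $\theta<1$, $1/p=1+d\theta$, $(d+1)p<1/\theta$ and $\theta^2\le\eps\le\theta$. For distinct $u,v$ define the correlation
\[
q_{uv}=\frac{Z_{uv}}{p^2Z}=\frac{r_u^v}p .
\]
An edge $uv$ is a dimer with probability $\lam_{uv}Z_{uv}/Z$, so
\begin{equation}\label{eq:lamq}
\lam_{uv}=\frac{yA_{uv}}{p^2q_{uv}}.
\end{equation}
Let $q_K$ and $\lam_K$ be the values of these quantities in $K_{d+1}$ at the same occupancy.

\begin{lemma}\label{lem:activity}
We have $\Lam p\le\theta/(1-\theta)$, $q_{uv}\ge1-\theta$ and $\sum_{u\ne v}|q_{uv}-1|\le d\theta$ for every $v$. In particular $|q_K-1|\le\theta$, and $\lam_K=\theta(1+d\theta)/q_K\ge d\theta^2/(1+\theta)$.
\end{lemma}
\begin{proof}
For an edge $uv$, \eqref{eq:lamq} and \eqref{eq:lip} give $\lam_{uv}=\theta/r_u^v\le\theta(1/p+\Lam)$. Maximising over edges proves the first bound. Then \eqref{eq:lip} gives $1/q_{uv}\le1+\Lam p\le1/(1-\theta)$. Finally, \eqref{eq:influence} reads $p+p\sum_{u\ne v}|q_{uv}-1|\le1$.
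\end{proof}

By \eqref{eq:integral} and \eqref{eq:lamq},
\begin{equation}\label{eq:diff}
h_G(y)-h_{K_{d+1}}(y)=\frac d{2n}\sum_{w\in V}\int_0^y\ell_w(t)\dd t,\qquad\text{where}\quad\ell_w=\frac1d\sum_{v\sim w}\log\frac{q_{vw}}{q_K}.
\end{equation}
We bound each $\ell_w$ separately. Let $Q=N[w]$ be the closed neighbourhood of $w$, let $X$ be the number of monomers in $Q$, and let $D_w$ be the number of edges leaving $Q$. As $|Q|=d+1$, the number of ordered pairs of distinct non-adjacent vertices in $Q$ is also $D_w$. Finally let
\[
H(z)=z^{d+1}P_{K_{d+1}}(\lam_K/z^2),\qquad\omega(z)=\frac{H(z)}{H(1)}\,e^{(z^2-1)/(2\lam_K)},\qquad B_w=\omega(0)\,\P[X=1].
\]
The polynomial $H$ is the partition function of $K_{d+1}$ with monomer weight $z$. If $d$ is even then $H(0)=0$, and so $B_w=0$.

\begin{prop}\label{prop:local}
There are absolute constants $\theta_0,C>0$ such that whenever $\theta\le\theta_0$, every vertex $w$ satisfies
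\[
d^2\,\ell_w\ge\Big(\frac{dy^2}8-C\eps\Big)D_w-\frac{CB_w}{py}.
\]
\end{prop}

In the rest of this section $\theta\le\theta_0$, where $\theta_0$ is sufficiently small. All implicit constants in $O(\cdot)$ are absolute.

\subsection{Correlations between monomers}
By \eqref{eq:lip} and Lemma~\ref{lem:activity},
\begin{equation}\label{eq:crude}
r_v^S=p\,(1+O(\theta))\qquad\text{for }|S|\le3,\ v\notin S.
\end{equation}
In particular $q_{uv}=1+O(\theta)$. We next show that the effects of deleting two vertices nearly add.

\begin{lemma}\label{lem:second}
For $|S|\le2$ and distinct $v,w\notin S$,
\begin{gather}
\sum_u|r_u^{S+v+w}-r_u^{S+v}-r_u^{S+w}+r_u^S|=O(\theta),\label{eq:second}\\
r_v^{S+w}/r_v^S=q_{vw}+O(\theta^2).\label{eq:stable}
\end{gather}
\end{lemma}
\begin{proof}
On the polydisc $\|x-\one\|_\infty\le1/2$, \eqref{eq:influence} gives $|r_v^S(x)|\le e\,r_v^S(\one)=O(p)$. By \eqref{eq:lip}, the function $\log(r_v^{S+w}/r_v^S)$ is therefore analytic and $O(\theta)$ there. Its partial derivatives at $\one$ are the terms of \eqref{eq:second}. Let $\sigma$ be the vector of their signs. Cauchy's estimate on the disc $\{\one+\zeta\sigma:|\zeta|\le1/2\}$ proves \eqref{eq:second}.

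Now let $|S|\le1$ and $a\notin S+v+w$. Adding $a$ to $S$ multiplies $r_v^{S+w}/r_v^S$ by
\[
\frac{r_a^{S+v+w}\,r_a^S}{r_a^{S+v}\,r_a^{S+w}}.
\]
Each of the four numbers $p/r_a^{(\cdot)}$ is $1+O(\theta)$. By \eqref{eq:rec}, and \eqref{eq:second} for $S+a$, their alternating sum is $O(p\Lam\theta)=O(\theta^2)$. So the displayed ratio is $1+O(\theta^2)$. Adding at most two vertices to the empty set gives \eqref{eq:stable}.
\end{proof}

This will let us linearise the equations for the correlations. Let $R=(I+yA)^{-1}=\sum_{k\ge0}(-yA)^k$. For $k\ge1$, the matrix $A^k$ has entries at most $d^{k-1}$ and row sums $d^k$. Hence
\begin{equation}\label{eq:R}
|(R-I)_{uv}|\le\theta,\qquad\sum_v|(R-I)_{uv}|\le d\theta,\qquad\sum_v|R_{uv}|\le1/p.
\end{equation}
When $p$ is small we cannot afford to multiply our errors by $1/p$. The next lemma avoids this for errors that are attached to edges.

\begin{lemma}\label{lem:level}
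Let $\eta>0$ and $\kappa:E\to[-\eta,\eta]$. Put $k_v=y\sum_{u\sim v}\kappa_{uv}$ and $b=Rk$. Then
\[
\|b\|_\infty\le d\theta\eta\qquad\text{and}\qquad\|b\|_\infty\le48\eta+20\sqrt{\eta\|b\|_1/d}.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:R}. For the second we pass to the bipartite double cover of $G$, in which $(v,\sigma)\sim(u,-\sigma)$ for $uv\in E$ and $\sigma=\pm1$. For adjacent $i=(v,\sigma)$ and $j=(u,-\sigma)$ put $\beta_i=\sigma b_v$ and $\kappa_{ij}=\sigma\kappa_{uv}$, so that $\kappa_{ji}=-\kappa_{ij}$. The equation $(I+yA)b=k$ becomes
\begin{equation}\label{eq:cover}
\frac{\beta_i}\theta+\sum_{j\sim i}(\beta_i-\beta_j-\kappa_{ij})=0.
\end{equation}
Let $T=\max_i\beta_i=\|b\|_\infty$, and let $t\in(0,T)$ not be a value of $\beta$. We claim that more than $d/2$ vertices have $|\beta_i-t|\le12\eta$. Suppose not, and let $J=\{i:|\beta_i-t|\le2\eta\}$. Call $|\beta_i-\beta_j|$ the length of the edge $ij$, and say that the edge crosses if $t$ lies between $\beta_i$ and $\beta_j$. Let there be $m$ crossing edges, of total length $L$.

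Summing \eqref{eq:cover} over the non-empty set $\{i:\beta_i>t\}$ gives $L<\eta m$. So more than half of the crossing edges have length at most $2\eta$. Each of these joins a vertex of $J$ above $t$ to a vertex of $J$ below $t$. Thus $m<|J|^2/2$ and $L<\eta|J|^2/2$.

On the other hand, let $i\in J$. Since $|\beta_i|/\theta\le d\eta$, \eqref{eq:cover} gives $|\sum_{j\sim i}(\beta_j-t)|\le4d\eta$. Our supposition gives $\sum_{j\sim i}|\beta_j-t|\ge6d\eta$. So the positive terms and the negative terms each contribute at least $d\eta$, and the crossing edges at $i$ have total length at least $d\eta$. Hence $L\ge d\eta|J|/2$. It follows that $|J|>d$, a contradiction.

We may assume that $T>48\eta$. Integrate the claim over $t\in(T/2,T)$. Each vertex is counted for a set of $t$ of measure at most $24\eta$, and only if $\beta_i\ge T/4$. So at least $dT/(96\eta)$ vertices have $\beta_i\ge T/4$, which gives $\|b\|_1\ge dT^2/(384\eta)$.
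\end{proof}

\begin{lemma}\label{lem:law}
For all distinct $v,w$ we have $q_{vw}=1-R_{vw}+O(\eps)$.
\end{lemma}
\begin{proof}
Fix $w$. Let $\rho_v=q_{vw}-1$ for $v\ne w$, and let $\rho_w=-1$. By \eqref{eq:stable}, an edge $uv$ of $G-w$ is a dimer in $G-w$ with probability
\[
y\,r_w^{uv}/p=y\,q_{uw}\big(q_{vw}+O(\theta^2)\big)=y(1+\rho_u+\rho_v-\kappa_{uv}),\qquad\kappa_{uv}=O(\theta^2).
\]
Set $\kappa=0$ on the edges at $w$, and define $k$ and $b$ as in Lemma~\ref{lem:level}. In $G-w$, a vertex $v$ is either a monomer or lies in exactly one dimer, so
\[
1=p(1+\rho_v)+y\sum_{u\sim v,\,u\ne w}(1+\rho_u+\rho_v-\kappa_{uv}).
\]
Therefore $(I+yA)\rho=-\one_w+\xi+k$, where $\xi_v=yA_{vw}\rho_v$ for $v\ne w$ and $\xi_w=y\sum_{u\sim w}\rho_u$. That is,
\[
\rho=-R\one_w+R\xi+b.
\]
We have $\|\xi\|_1=O(s\theta)$, and $\xi_v=O(\theta^2)$ for $v\ne w$. So \eqref{eq:R} gives $(R\xi)_v=O(\theta^2)$ for $v\ne w$. By Lemma~\ref{lem:activity} and \eqref{eq:R},
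\[
\|b\|_1\le\|\rho+\one_w\|_1+\|(R-I)\one_w\|_1+\|\xi\|_1/p=O(d\theta).
\]
Lemma~\ref{lem:level} with $\eta=O(\theta^2)$ now shows that $\|b\|_\infty$ is both $O(\theta^2/p)$ and $O(\theta^{3/2})$.
\end{proof}

\subsection{Local constraints and their multipliers}
The error in Lemma~\ref{lem:law} is not proportional to $D_w$, so the lemma does not by itself give Proposition~\ref{prop:local}. We will apply it only to the terms by which $Q$ differs from a clique component.

Write $\P^{uv}$ and $\E^{uv}$ for the model on $G-u-v$ with the same activities, where $X$ counts the monomers in $Q\setminus\{u,v\}$. Let $\sum'$ denote a sum over ordered pairs of distinct $u,v\in Q$. Conditioned on $uv$ being a dimer, or on $u$ and $v$ being monomers, the rest of the matching has law $\P^{uv}$. Counting covered vertices and pairs of monomers in $Q$ gives the constraints
\begin{align*}
(d+1-k)\,\P[X=k]&=y\sum_{v\in Q}\sum_{u\sim v}\P^{uv}[X=k],\\
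k(k-1)\,\P[X=k]&=p^2\psum q_{uv}\,\P^{uv}[X=k-2],\\
\E X&=(d+1)p.
\end{align*}
We look for multipliers under which the left sides cancel, and take
\[
f(k)=\int_0^1z^k\omega(z)\dd z\qquad(k\ge0).
\]
To see why this works, let $\mathcal Lg=\lam_Kg''+zg'-(d+1)g$. The first two constraints, applied to $K_{d+1}$, say that $\mathcal LH=0$. Hence
\[
\omega\,\mathcal Lg=\frac{\lam_K}{H(1)}\Big(e^{(z^2-1)/(2\lam_K)}(g'H-gH')\Big)'.
\]
Take $g=z^k$, integrate over $[0,1]$, and use $H'(1)/H(1)=(d+1)p$. We get
\[
\lam_Kk(k-1)f(k-2)-(d+1-k)f(k)=\lam_K\big(k-(d+1)p+\omega'(0)\one_{k=0}-\omega(0)\one_{k=1}\big),
\]
where the first term is read as $0$ for $k<2$. Put $k=X$ and take expectations. Since $\omega'(0)\ge0$ and $\lam_Kp^2=y/q_K$, the three constraints give
\begin{equation}\label{eq:dual}
\psum\frac{q_{uv}}{q_K}F_{uv}\ \ge\ \sum_{v\in Q}\sum_{u\sim v}F_{uv}-\frac{\lam_KB_w}{y\,\E f(X)},\qquad\text{where}\quad F_{uv}=\frac{\E^{uv}f(X)}{\E f(X)}.
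\end{equation}
For $G=K_{d+1}$ this is an equality.

If $F_{uv}$ and $q_{uv}$ were constant, \eqref{eq:dual} would compare $q_{uv}$ directly with $q_K$. The next two claims describe how they vary. Put
\[
\psi=R\one_Q,\qquad\mathcal E=y\,\psi^{\mathsf T}(dI-A)\one_Q,\qquad\bar q=\frac1d\sum_{v\sim w}q_{vw}.
\]
By \eqref{eq:R} we have $\|\psi\|_\infty\le1/p$. The matrices $R$ and $dI-A$ commute, the first has eigenvalues at least $1/(1+s)$, and the second is positive semidefinite. So
\begin{equation}\label{eq:energy}
\mathcal E\ge\frac y{1+s}\one_Q^{\mathsf T}(dI-A)\one_Q=\frac{yD_w}{1+s}.
\end{equation}

Below, an argument $z$ means that $x=z$ on $Q$ and $x=1$ elsewhere. For $0<z\le1$ and $v\notin S$, \eqref{eq:influence} gives
\begin{equation}\label{eq:z}
|(\log r_v^S)'(z)|\le1/z\qquad\text{and so}\qquad z\le r_v^S(z)/r_v^S(1)\le1/z.
\end{equation}

\begin{claim}\label{claim:F}
We have $\E f(X)=\theta/(1+s)+O(\theta^2)$, and for all distinct $u,v\in V$,
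\[
F_{uv}=1+\frac y{1+s}(\psi_u+\psi_v)+O(\eps)=1+O(\theta).
\]
\end{claim}
\begin{proof}
By \eqref{eq:z} for $K_{d+1}$, we have $(\log\omega)'(z)\ge z(1/\lam_K+(d+1)p)\ge z(pq_K+s)/\theta\ge z/(2\theta)$. Thus
\begin{equation}\label{eq:omega}
\omega(z)\le e^{-(1-z)/(4\theta)}\qquad(0\le z\le1).
\end{equation}
Let
\[
\phi(z)=\omega(z)\frac{Z(z)}{Z(1)},\qquad g(z)=\frac{r_u(z)\,r_v^u(z)}{r_u(1)\,r_v^u(1)}.
\]
Then $\phi=\omega\,\E z^X$ and $\phi g=\omega\,\E^{uv}z^X$. So $\E f(X)=\int_0^1\phi$ and $\E^{uv}f(X)=\int_0^1\phi g$, and both integrands lie between $0$ and $\omega$. By \eqref{eq:omega}, the range $z<3/4$ contributes $O(\theta^3)$ to each integral.

We have $(\log Z)'=\sum_{a\in Q}r_a(z)$, and likewise for $H$. Hence
\[
(\log\phi)'(1)=\frac1{\lam_K}+2(d+1)p=\frac{1+s}\theta+O(1),
\]
and \eqref{eq:z} gives $(\log\phi)''=O(1/\theta)$ on $[3/4,1]$. Together with \eqref{eq:omega}, this shows that for $0\le t\le1/4$,
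\[
\phi(1-t)=e^{-(1+s)t/\theta}+O(t+t^2/\theta)\,e^{-t/(4\theta)}.
\]
By \eqref{eq:influence}, $g$ is analytic and $O(1)$ on the disc $|z-1|\le1/2$. So $g'(1)=O(1)$, and $g(1-t)=1-tg'(1)+O(t^2)$ in the same range. Integrating, we find
\[
\int_0^1\phi=\frac\theta{1+s}+O(\theta^2),\qquad\int_0^1\phi\,(g-1)=-\frac{\theta^2g'(1)}{(1+s)^2}+O(\theta^3).
\]
Thus $F_{uv}=1-\theta g'(1)/(1+s)+O(\theta^2)$. Finally, by \eqref{eq:second} and Lemma~\ref{lem:law},
\begin{align*}
g'(1)=\sum_{a\in Q}(r_a^{uv}-p)&=\sum_{a\in Q}(r_a^u-p)+\sum_{a\in Q}(r_a^v-p)+O(\theta)\\
&=-p(\psi_u+\psi_v)+O(pd\eps+\theta).
\end{align*}
For the diagonal terms we used $r_u^u=0$ and $R_{uu}=1+O(\theta)$. The claim follows because $\theta p=y$ and $dy\le1$.
\end{proof}

\begin{claim}\label{claim:q}
We have $\sum_{v\sim w}|q_{vw}-\bar q|=O(\theta D_w/d)$, and
\[
\psum|q_{uv}-\bar q|=O(\theta D_w),\qquad\psum(q_{uv}-\bar q)=-\mathcal E+O(\eps D_w).
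\]
\end{claim}
\begin{proof}
We compare $w$ with each neighbour $u$. Let $S=\{u,w\}$, and put
\[
\Delta_u=|N[u]\,\triangle\,Q|,\qquad Y_u=\sum_{v\notin S}|q_{uv}-q_{wv}|.
\]
Note that $\sum_{u\sim w}\Delta_u=2D_w$. For $a\notin S$, \eqref{eq:lamq} lets us write
\[
\nu_a:=p^2(\lam_{wa}-\lam_{ua})=y(A_{wa}-A_{ua}+\delta_a),\qquad\sum_{a\notin S}|\delta_a|=O(\theta\Delta_u+Y_u).
\]
By \eqref{eq:rec}, for $v\notin S$ we have
\[
p^2(Z_{uv}-Z_{wv})=Z_{S+v}\sum_{a\notin S}\nu_ar_a^{S+v}\qquad\text{and}\qquad p^2(Z_u-Z_w)=Z_S\sum_{a\notin S}\nu_ar_a^S.
\]
The last expression vanishes, since $Z_u=Z_w=pZ$. Therefore
\begin{equation}\label{eq:twin}
q_{uv}-q_{wv}=\sum_{a\notin S}\nu_a\Gamma_{av},\qquad\text{where}\quad\Gamma_{av}=\frac{Z_{S+v}}{p^4Z}\big(r_a^{S+v}-r_a^S\big)=\frac{Z_S}{p^4Z}\,\partial_a\partial_v\log Z_S.
\end{equation}
The matrix $\Gamma$ is symmetric, so \eqref{eq:influence} and \eqref{eq:crude} give $\sum_v|\Gamma_{av}|=O(1/p)$. Summing absolute values in \eqref{eq:twin} gives $Y_u\le O(\theta)(\Delta_u+Y_u)$. As $\theta$ is small, we conclude that
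\[
Y_u=O(\theta\Delta_u)\qquad\text{and}\qquad\sum_a|\delta_a|=O(\theta\Delta_u).
\]

For distinct neighbours $u,v$ of $w$ we have $|q_{uw}-q_{vw}|\le|q_{uv}-q_{wv}|+|q_{vu}-q_{wu}|$. So $d\sum_{v\sim w}|q_{vw}-\bar q|\le2\sum_uY_u=O(\theta D_w)$, which is the first assertion. The second follows because $\sum'|q_{uv}-\bar q|\le\sum_uY_u+(d+1)\sum_{v\sim w}|q_{vw}-\bar q|$.

For the third, \eqref{eq:crude}, \eqref{eq:stable} and Lemma~\ref{lem:law} give $\Gamma_{av}=-R_{av}+O(\eps)$ for $a\ne v$, and $\Gamma_{aa}=-R_{aa}+O(\theta)$. As $R_{au}$ and $R_{aw}$ are $O(\theta)$, we get $\sum_{v\in Q\setminus S}\Gamma_{av}=-\psi_a+O(d\eps+\theta)$. Now sum \eqref{eq:twin} over $v\in Q\setminus S$. The terms $\delta_a$ contribute $O(y\theta\Delta_u/p)=O(\theta^2\Delta_u)$, and so
\[
\sum_{v\in Q\setminus S}(q_{uv}-q_{wv})=y\,\psi^{\mathsf T}(\one_{N[u]}-\one_Q)+O(\eps\Delta_u).
\]
Sum this over $u\sim w$. The left side becomes $\sum'(q_{uv}-\bar q)$, and $\sum_{u\sim w}(\one_{N[u]}-\one_Q)=(A-dI)\one_Q$.
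\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Subtract $\sum'F_{uv}$ from both sides of \eqref{eq:dual}. On the right, the edges inside $Q$ cancel. There remain $D_w$ positive terms from edges leaving $Q$, and $D_w$ negative terms from non-adjacent pairs in $Q$. Applying Claim~\ref{claim:F} to these terms only, we get
\[
\sum_{v\in Q}\sum_{u\sim v}F_{uv}-\psum F_{uv}=\frac y{1+s}\,\psi^{\mathsf T}(A-dI)\one_Q+O(\eps D_w)=-\frac{\mathcal E}{1+s}+O(\eps D_w).
\]
The last term of \eqref{eq:dual} is $O(B_w/(py))$. On the left we have $F_{uv}/q_K=1+O(\theta)$, so Claim~\ref{claim:q} gives
\[
\psum(q_{uv}-q_K)\frac{F_{uv}}{q_K}=(\bar q-q_K)\,d(d+1)(1+O(\theta))-\mathcal E+O(\eps D_w).
\]
Since $\bar q-q_K=(1+O(\theta))\log(\bar q/q_K)$, there is some $W\in[d^2/2,2d^2]$ with
\[
W\log\frac{\bar q}{q_K}\ge\frac{s\,\mathcal E}{1+s}-O(\eps D_w)-O\Big(\frac{B_w}{py}\Big).
\]
By \eqref{eq:energy}, the first term on the right is at least $dy^2D_w/4$. To finish, Taylor's theorem and Claim~\ref{claim:q} give
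\[
\ell_w=\log\frac{\bar q}{q_K}+O\Big(\frac1d\sum_{v\sim w}(q_{vw}-\bar q)^2\Big)=\log\frac{\bar q}{q_K}+O\Big(\frac{\theta^2D_w}{d^2}\Big).\qedhere
\]
\end{proof}

\subsection{Parity}
The parity of $d$ enters only through $B_w$. Here $o(\cdot)$ refers to $d\to\infty$ with $\gamma$ fixed, uniformly in $G$, $w$ and $\theta$.

\begin{lemma}\label{lem:parity}
Let $d$ be odd. If $\theta\le1/(8\log d)$, then $B_w/(py)=O(\theta^2D_w)$. If $1/(8\log d)\le\theta\le(2-\gamma)/\log d$, then $B_w\le o(1)\,D_w/d^2$.
\end{lemma}
\begin{proof}
Since $|Q|$ is even, $X=1$ forces some dimer to leave $Q$. Hence
\begin{equation}\label{eq:odd}
\P[X=1]\le y\sum_{v\in Q}\ \sum_{u\sim v,\,u\notin Q}\P^{uv}[X=1]\le yD_w.
\end{equation}
In the first range, \eqref{eq:omega} gives $\omega(0)/p\le(d+1)d^{-1}e^{-1/(8\theta)}=O(\theta^2)$, which suffices.

In the second range, suppose first that $D_w\le\theta d^2$. Fix $z_0\in(0,1)$, and for $z\in[z_0,1]$ let $m=(\log Z)'(z)=\sum_{v\in Q}r_v(z)$. By \eqref{eq:z} we have $r_u(z)\le p/z$ for every $u$, and so $m\le1/(\theta z)$. For $v\in Q$, \eqref{eq:rec} and \eqref{eq:influence} give
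\[
\frac1{r_v(z)}\le1+\Lam\Big(\sum_{u\sim v}r_u(z)+\frac1z\Big).
\]
Average over $v\in Q$, using convexity and $pD_w/(d+1)\le1$. This gives $(d+1)/m\le1+\Lam(m+2/z)$. By Lemma~\ref{lem:activity} we have $\Lam\le(1+o(1))d\theta^2$, so multiplying by $m/d$ yields $1\le(1+o(1))(\theta m)^2+o(1)$. Integrating $m$ over $[z_0,1]$, we obtain
\[
\E z_0^X\le e^{-(1-z_0-o(1))/\theta}.
\]
By \eqref{eq:z} we have $\P^{uv}[X=1]\le z_0^{-1}\E^{uv}z_0^X\le z_0^{-3}\E z_0^X$. The same estimate applies in $K_{d+1}$, where $\omega(0)\le H(z_0)/H(1)=\E z_0^X$. As $z_0$ was arbitrary, both $\P^{uv}[X=1]$ and $\omega(0)$ are at most $e^{-(1-o(1))/\theta}=o(d^{-1/2})$. Now \eqref{eq:odd} and $y<1/d$ give the result.

If instead $D_w>\theta d^2$, then $B_w\le\omega(0)=o(d^{-1/2})=o(\theta)$, which again suffices.
\end{proof}

\subsection{Integration and uniqueness}
We integrate Proposition~\ref{prop:local} over occupancies $t\in(0,y]$, with $p$, $\theta$, $\eps$ and $B_w$ now evaluated at $t$. We will choose $\theta_1\le\theta_0$, and for large $d$ we then have $\theta\le\theta_1$ throughout, in either parity. Since $t=\theta/(1+d\theta)$, we have $\mathrm dt=p^2\dd\theta$.

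For $t\le1/(2d)$ we use $\eps\le\theta^2/p\le8t^2$. Larger $t$ occur only if $y>1/(2d)$, and for these we use $\eps\le\theta^{3/2}$ and $p\le1/(d\theta)$. They contribute at most $2\sqrt{\theta_1}/d^2\le16\sqrt{\theta_1}\,dy^3$. Thus
\[
\int_0^y\eps\dd t\le\Big(\frac3d+16\sqrt{\theta_1}\Big)dy^3.
\]
For odd $d$, in the first range of Lemma~\ref{lem:parity} the term $B_w/(pt)$ is $O(\eps D_w)$. The second range occurs only if $y>1/(2d)$. As $\mathrm dt/(pt)=\mathrm d\theta/\theta$, the integral of $B_w/(pt)$ over it is at most $o(1)D_w/d^2\le o(1)\,dy^3D_w$. So in both parities
\[
d^2\int_0^y\ell_w(t)\dd t\ge\Big(\frac1{24}-O(\sqrt{\theta_1})-o(1)\Big)dy^3D_w\ge\frac{dy^3D_w}{50},
\]
provided that $\theta_1$ is a small enough absolute constant and $d\ge d_0(\gamma)$.

The number of induced three-vertex paths with middle vertex $w$ is $D_w/2$. So $\sum_wD_w=2\pi(G)$, and \eqref{eq:diff} gives the inequality of Theorem~\ref{thm:main}. Finally, $\pi(G)=0$ only if every component of $G$ is complete. \qed

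\section{Large activities}\label{sec:large}

We now show that the range for odd $d$ in Corollary~\ref{cor:partition} is asymptotically the right one, and that for even $d$ little can be lost at any activity.

\begin{prop}\label{prop:large}
For odd $d\to\infty$ we have $c_d=(4+o(1))d/\log^2d$. There is an absolute constant $C'$ such that for all large even $d$, all $\lam>0$ and all $d$-regular $G$,
\[
P_G(\lam)\ge\big(P_{K_{d+1}}(\lam)/C'\big)^{|V(G)|/(d+1)}.
\]
\end{prop}
\begin{proof}
Let $d$ be odd. Since \eqref{eq:conj} fails for some $G$ when $\lam>c_d$, Corollary~\ref{cor:partition} gives the lower bound on $c_d$. For the upper bound, let $x=\lam^{-1/2}$, and let $U,U'$ be independent normal variables with mean $x$ and variance $1$. By Wick's formula, $\mu_k:=\E U^k=x^kP_{K_k}(\lam)$. So \eqref{eq:cd} has the sign of $\mu_{d+1}\mu_{d-1}-\mu_d^2-\mu_{d-1}^2$.

Write $U_\pm$ for the positive and negative parts of $U$, and let $m_k=\E U_+^k$. Integration by parts gives $m_{k+1}=xm_k+km_{k-1}$, and $m_k/m_{k-1}$ increases with $k$ by Cauchy--Schwarz. Hence $m_d/m_{d-1}\ge\sqrt{d-1}$ and $m_{d+1}/m_d\le x+d/\sqrt{d-1}$. In particular $\mu_{d-1}^2\le4m_{d-1}^2\le4m_d^2/(d-1)$. On the other hand, keeping only the event $UU'<0$ and then using Jensen's inequality,
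\begin{align*}
\mu_{d+1}\mu_{d-1}-\mu_d^2&=\tfrac12\E\big[(U-U')^2(UU')^{d-1}\big]\ge4m_d\,\E U_-^d\\
&=4m_d\,\E\big[U_+^de^{-2xU}\big]\ge4m_d^2\,e^{-2xm_{d+1}/m_d}.
\end{align*}
So \eqref{eq:cd} is positive whenever $2x(x+d/\sqrt{d-1})<\log(d-1)$. For any fixed $\gamma>0$ and large $d$, this holds at $\lam=(4+\gamma)d/\log^2d$.

Now let $d$ be even. A matching of $K_{d+1}$ has at most $d/2$ edges, so every $\lam>0$ equals $\lam_K(y)$ for some $y<1/(d+1)$. In \eqref{eq:diff}, the range $\theta\le\theta_1$ contributes a non-negative amount by Theorem~\ref{thm:main}. By Lemma~\ref{lem:activity}, the rest contributes at least
\[
-\frac1{2d}\int_{\theta_1}^1\frac1{\theta^2}\log\frac{1+\theta}{1-\theta}\dd\theta=-O(1/d).
\]
The result follows from \eqref{eq:legendre}.
\end{proof}

When $d$ is even, we expect $K_{d+1}$ to be extremal before any integration.

\begin{conj}\label{conj:activity}
Let $d$ be even and $0<y<1/(d+1)$. Among $d$-regular graphs, the geometric mean of the activities $\lam_e(y)$ is largest for $K_{d+1}$.
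\end{conj}

Conjecture~\ref{conj:activity} would imply the even case of Conjecture~\ref{conj:BC} in full. Indeed, by \eqref{eq:integral} it gives $h_G(y)\ge h_{K_{d+1}}(y)$ for every $y<1/(d+1)$, and one then applies \eqref{eq:legendre} at the $y$ for which $\lam_K(y)=\lam$.

\end{document}
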